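# Distributed Signature Arrays: Quadratic Byzantine Broadcast and Agreement from Plain Signatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deterministic Byzantine broadcast and agreement need quadratically many messages when a constant fraction of the $n$ parties may be malicious. Momose and Ren asked whether quadratic communication is attainable for broadcast under a dishonest majority, and for agreement with optimal resilience without threshold signatures.

We answer both questions affirmatively, using only ordinary signatures of $\kappa$ bits. We give deterministic protocols with $O(\kappa n^2)$ bits and $O(t)$ rounds for broadcast against $t\le(1-\varepsilon)n$ corruptions, for every constant $\varepsilon>0$, and for agreement against $t<n/2$ corruptions. The best earlier bounds known to us are $O(\kappa n^2\log^4 n)$ and $O(\kappa^{1.303}n^{2.303})$, respectively. For broadcast with arbitrary $t<n$ we obtain $O(\kappa n^2\log^2 n)$ bits.

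Our protocols keep signatures in a shared array, following an idea developed for data availability sampling.

## 1 Introduction

In Byzantine broadcast, a sender distributes a value among $n$ parties, of which up to $t$ are malicious, and all honest parties must receive the same value. In Byzantine agreement, every party has an input, and the honest parties must settle on a common output.

**Signatures and Resilience.** With digital signatures, broadcast is possible for every $t<n$ and agreement for every $t<n/2$ [DS83]. A deterministic protocol needs $t+1$ rounds [DS83] and $\Omega(n+t^2)$ messages [DR85].

**The Cost of Certificates.** Highly resilient protocols rely on certificates, which are sets of up to $n$ signatures. If every party forwards a certificate to every other party, the cost is $\Theta(\kappa n^3)$ bits. Threshold signatures compress certificates, but need stronger cryptography and usually a trusted setup.

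**Two Open Questions.** Momose and Ren [MR21] achieved agreement with $O(\kappa n^2)$ bits for $t<n/2$ with threshold signatures, and for $t\le(1/2-\varepsilon)n$ without them. They left two questions open:

1. Is there a quadratic broadcast protocol for $t\ge n/2$, even with a trusted setup?
2. Is there a quadratic agreement protocol for all $t<n/2$ from ordinary signatures?

### 1.1 Our Contribution

We answer both questions with deterministic protocols that use only ordinary signatures. Every protocol in the table takes $O(n)$ rounds, and ours take $O(t)$.

| Task | Resilience | Bits | Source |
|---|---|---|---|
| Broadcast | $t<n$ | $O(\kappa n^2t)$ | [DS83] |
| Broadcast | dishonest majority | $O(\kappa n^2\log^4n)$ | [EKR] |
| Broadcast | $t\le(1-\varepsilon)n$ | $O(\kappa nt)$ | **Theorem 1** |
| Broadcast | $t<n$ | $O(\kappa n^2\log^2n)$ | **Theorem 3** |
| Agreement | $t\le(1/2-\varepsilon)n$ | $O(\kappa n^2)$ | [MR21] |
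| Agreement | $t<n/2$ | $O(\kappa^{1.303}n^{2.303})$ | [DW26] |
| Agreement | $t<n/2$ | $O(\kappa nt)$ | **Theorem 2** |

**Lossy Arrays.** We view a certificate as an array whose $i$th position holds the signature of party $i$. Assigning each position to a small cell of parties makes sharing cheap, but loses a few positions. We show that broadcast can tolerate this loss.

**Exact Arrays.** Our agreement protocol cannot afford to lose even one signature. We therefore construct arrays that preserve the number of signatures exactly, even when honest parties hold different sets of them.

### 1.2 Related Work

**Robust Distributed Arrays.** Our starting point is the work of Feist, Herold, Simkin, and Wagner [FHSW25]. They assign array positions to cells of nodes. Since symbols are verifiable, one honest node per cell suffices, and all but a small fraction of the positions work without an honest majority. They do not consider broadcast or agreement. We reuse this idea, with an expander in place of their random oracle.

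**Deterministic Broadcast.** Efron, Komatovic, and Ren [EKR] obtain $O(\kappa n^2\log^4n)$ bits and $O(t)$ rounds under a dishonest majority. We know this result only through the account of Civit, Emdin, and Guerraoui [CEG26]. We therefore compare with the bound reported there and cannot compare techniques.

**Deterministic Agreement.** Momose and Ren [MR21] combine graded agreement with the recursion of Berman, Garay, and Perry [BGP92], and send certificates along an expander. We follow their framework and adapt their graded agreement protocol.

Dufay and Wattenhofer [DW26] obtain a subcubic protocol for $t<n/2$ without threshold signatures. They also send each vote to a constant number of parties and pool votes in a connected honest subgraph. Their cake-cutting procedure selects distinct elements from the sets of different parties, as our routing procedure does.

**Randomized Broadcast.** Tsimos, Loss, and Papamanthou [TLP22] run Dolev–Strong over a gossip network. Chan, Pass, and Shi [CPS20] let only a random committee vote, which separates voting from accepting. These protocols assume static or weakly adaptive corruptions.

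**Further Tools.** Connected honest cores in expanders come from work on fault-tolerant networks [AC88, DPPU88, Upf94]. Our routing procedure plays many Karchmer–Wigderson games [KW90] at once on a sorting network [AKS83]. Theorem 3 also uses concentrators [Pin73].

## 2 Notation and Model

**Notation.** The parties are $[n]=\{1,\dots,n\}$, and $1\le t<n$. We write $\log$ for the binary logarithm. Signatures have at most $\kappa\ge\log n$ bits, and values have $O(\kappa)$ bits. Hidden constants may depend on $\varepsilon$.

**Network Model.** Every two parties share an authenticated channel. A message sent in round $\tau$ is available at the start of round $\tau+1$. Sending to everyone includes sending to oneself. Subprotocols have fixed durations, so the round number identifies the current step.

**Signatures.** As in [DS83, MR21], signatures are ideal. Verification gives the same result for everyone, and a signature of an honest party exists only after that party has produced it. Every signed string names its protocol instance.

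**Adversarial Model.** A party is *honest* if it is never corrupted. The other parties, at most $t$ of them, behave arbitrarily. Communication counts the bits sent by honest parties. Our guarantees hold in every execution, so they cover rushing and strongly adaptive adversaries.

**Tasks.** In both tasks, all honest parties must output the same value. In *broadcast*, this must be the sender's input if the sender is honest. In *agreement*, it must be $v$ if all honest parties have input $v$.

## 3 Signature Arrays

### 3.1 Background: The Dolev–Strong Protocol

In the protocol of [DS83], a party accepts a value in round $\tau$ if it holds $\tau$ signatures on it, including the sender's. It then adds its own signature and forwards everything. Everyone thus holds $\tau+1$ signatures one round later. This argument has no margin, and it fails if a single signature is lost.

### 3.2 Defining Signature Arrays

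**Definition 1 (Signature Array).** Fix a handle $h$. An *entry at position $i$* is a value $v$ together with a signature of party $i$ on $(h,v)$. An honest party signs at most one value per handle. Each party keeps the entries it receives, up to two with distinct values per position.

A *query* $F$ is either a singleton $\{v\}$ or its complement $\neg v$. Position $i$ *matches* $F$ at party $p$ if $p$ keeps at $i$ an entry with value in $F$, or two entries. We write $K_p(F)$ for the set of matching positions. If the array admits only one value, we write $K_p$ for the set of filled positions.

Three facts follow directly:

- The sets $K_p(F)$ never shrink.
- If $i\in K_p(F)$ and $p$ sends its entries at $i$ to $q$, then $i\in K_q(F)$.
- If $i\in K_p(F)$ and party $i$ is honest, then $i$ has signed a value in $F$.

**Definition 2 (Exact Array).** An exact array with density $\mu$ consists of two subprotocols $\mathsf{Store}$ and $\mathsf{Get}$ with a public threshold $T\in[n]$. All parties take part, and each may supply one query. If an honest party $p$ calls $\mathsf{Store}(F)$ while $|K_p(F)|\ge T$, we require:

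1. When $\mathsf{Store}$ ends, at least $\mu n$ honest parties $q$ have $|K_q(F)|\ge T$.
2. Every honest party $q$ that later calls $\mathsf{Get}(F')$ with $F'\supseteq F$ ends the call with $|K_q(F')|\ge T$.

We will reduce broadcast to the following task.

**Definition 3 (Alarm).** Fix a public predicate on strings of $O(\kappa)$ bits, and call the strings satisfying it *witnesses*. In an alarm protocol, some parties start with a witness, and every party outputs a bit. We require:

- *Consistency.* All honest parties output the same bit.
- *Completeness.* The bit is 1 if some honest party starts with a witness.
- *Soundness.* An honest party that outputs 1 holds a witness.

## 4 Our Construction

### 4.1 Overview

**Starting Point: One Cell per Signer.** Give each position a cell of constant size. A party that learns a signature sends it to its cell, and the cell members announce it once to everyone. This costs $O(n^2)$ signatures. With suitable cells, the adversary fully controls at most $\Delta$ of them, where $\Delta$ is a small fraction of $n$.

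**Two Thresholds.** A party *votes* in round $\tau$ if it holds $\tau$ signatures, but *accepts* only if it holds about $\tau+\Delta$. One honest acceptance then makes everyone vote, despite the loss.

**Recovering the Margin.** Parties also forward all signatures along an expander. The honest parties contain a connected core of linear size, within which nothing is lost. Once one core member votes, the others follow within $O(\log n)$ rounds. Their votes lift everyone over the acceptance threshold.

### 4.2 Array Protocols

Assume that at least $\varepsilon n$ parties are honest. Set
$$\mu=\varepsilon/16,\qquad \Lambda=2\lceil\log n\rceil,\qquad \Delta=\lfloor\mu n/4\rfloor .$$
Fix a $d$-regular graph on $[n]$ whose nontrivial eigenvalues have absolute value at most $\lambda\le\mu d/4$, where $d$ is a constant (see Appendix A). Let $\Gamma(i)$ be the set of neighbors of $i$. The *cell* of position $i$ is $\Gamma(i)\cup\{i\}$.

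We assume that $n$ is large enough for this graph to exist and for
$$\Lambda+2\Delta+3\le\mu n \tag{1}$$
to hold. For the finitely many smaller $n$, we use Dolev–Strong for broadcast, and implement exact arrays by sending all entries to everyone.

**Lemma 1 (Core and Cells).** *There is a set $G$ of at least $\mu n$ honest parties that induces a connected subgraph of diameter at most $\Lambda$. The set $Z$ of positions whose cell has no honest member satisfies $|Z|\le\Delta$.*

The proof is in Appendix A. The parties know neither $G$ nor $Z$.

**The Lossy Array.** This array admits only one value. In the first round in which party $p$ holds an entry at position $i$, it sends the entry

- to its neighbors $\Gamma(p)$,
- to the cell of $i$, and
- to everyone, if $p$ belongs to the cell of $i$.

**The Exact Array.** We construct this array in Appendix B, where we prove the following.

**Proposition 1.** *There is a deterministic protocol that is an exact array with density $\mu$ whenever at least $\varepsilon n$ parties are honest. Each call takes $O(\log^2n)$ rounds. In each call, an honest party sends $O(\kappa n)$ bits, regardless of the number of corruptions.*

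### 4.3 Construction

**Alarm.** The parties run a fresh lossy array for rounds $\tau=0,\dots,n$. At the start of round $\tau$, before forwarding entries, each party $p$ that holds a witness does the following:

1. It sends one witness to everyone, unless it has done so before.
2. If it has not voted and $|K_p|\ge\tau$, it *votes* by placing its own signature at position $p$.
3. If $|K_p|\ge\tau+\Delta+2$, it *accepts*.

At the end, a party outputs 1 if and only if it has accepted.

**Broadcast.** We use two alarms.

1. The sender signs its input. The parties run an alarm whose witnesses are values signed by the sender. If the result is 0, they output $\bot$.
2. Otherwise, each party $p$ picks one of its witnesses, with value $v_p$, and sends it to everyone.
3. The parties run an alarm whose witnesses are pairs of distinct values signed by the sender. Party $p$ outputs $\bot$ if the result is 1, and $v_p$ otherwise.

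**Graded Agreement.** Let $\varepsilon=1/2$ and $T=\lceil n/2\rceil$. We use two exact arrays, with handles $\mathtt{echo}$ and $\mathtt{vote}$. Party $p$, with input $v_p$, acts as follows.

1. It signs $v_p$ under $\mathtt{echo}$ and sends the entry to everyone. If $|K^{\mathtt{echo}}_p(\{v_p\})|\ge T$ after this round, it is a *supporter*.
2. If it is a supporter, it calls $\mathsf{Store}(\{v_p\})$ and then $\mathsf{Get}(\neg v_p)$ on the echo array.
3. If it is a supporter and $|K^{\mathtt{echo}}_p(\neg v_p)|<T$, it signs $v_p$ under $\mathtt{vote}$ and sends the entry to everyone.
4. Call $v$ *certified at $p$* if $|K^{\mathtt{vote}}_p(\{v\})|\ge T$. If some $v$ is now certified, $p$ takes grade 1 and calls $\mathsf{Store}(\{v\})$ on the vote array. Otherwise it takes grade 0.
5. After $\mathsf{Store}$ ends, it announces a certified value to everyone, if it has one. Counting one announcement per party, it calls $\mathsf{Get}(\{v\})$ on the vote array for each $v$ announced at least $\mu n$ times. The protocol reserves $\lfloor1/\mu\rfloor$ calls for this.
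6. It outputs its grade and a certified value. If it has none, it outputs its grade and $v_p$.

**Agreement.** We use the recursion of [BGP92, MR21]. A single party outputs its input. A larger set $Q$ is split into halves $Q_1,Q_2$ whose sizes differ by at most one. For $j=1,2$ in turn:

1. The parties in $Q$ run graded agreement and replace their values by its output.
2. The parties in $Q_j$ recursively run agreement on their values and send the result to all of $Q$.
3. A party with grade 0 adopts the value sent by a strict majority of $Q_j$, if there is one.

Each party then outputs its current value.

### 4.4 Security and Efficiency

**Theorem 1 (Broadcast).** *For every constant $\varepsilon>0$ and every $t\le(1-\varepsilon)n$, there is an explicit deterministic broadcast protocol with $O(nt)$ messages, $O(\kappa nt)$ bits, and $O(t)$ rounds.*

**Theorem 2 (Agreement).** *For every $t<n/2$, there is an explicit deterministic agreement protocol with $O(\kappa nt)$ bits and $O(t)$ rounds.*

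The proofs are in Appendix C. For $t=\Theta(n)$, Theorem 1 matches the lower bounds on messages and rounds up to constant factors. As in [MR21], "quadratic" refers to $O(n^2)$ words of $\kappa$ bits. We do not show that the factor $\kappa$ is necessary.

## 5 Extensions and Practical Considerations

**Arbitrarily Few Honest Parties.** If only $o(n)$ parties are honest, a constant-degree graph need not contain an honest core. We then let each party download signatures directly from those who offer them, with a mechanism that limits what a malicious party can request. Appendix B.3 proves the following.

**Proposition 2 (On-Demand Transfer).** *For every $t<n$, there is a deterministic $O(\log^2n)$-round protocol for a single-valued array and a threshold $T\in[n]$, in which parties with $|K_p|\ge T$ may offer. Consider at most $n$ non-overlapping instances on one array, with each honest party offering at most once overall.*

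1. *If an honest party offers in an instance, every honest party $q$ ends that instance with $|K_q|\ge T$.*
2. *If honest parties offer in $z$ instances, the total communication is $O((1+z)\kappa n^2\log^2n)$.*

Choose $R=O(\log^2n)$ so that an instance takes at most $2R$ rounds. The new alarm has phases $\tau=0,\dots,t+2R$, each of two rounds. For each $e\ge1$ with $(e+1)R\le n$, an instance with threshold $(e+1)R$ starts in the background in phase $eR$. Phase $\tau$ works as follows.

1. If $p$ holds a witness, has not voted, and has $|K_p|\ge\tau$, it votes. It sends its signature and the witness to everyone.
2. If $p$ has just voted and now has $|K_p|<\tau+2R$, it sends all its entries *directly* to everyone. If it has just voted and $|K_p|\ge\tau+2R$, it offers in the first instance that starts after phase $\tau$.

After the last phase, a party stops and outputs 1 if and only if it has voted.

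**Theorem 3 (Any Number of Corruptions).** *For every $t<n$, there exists a deterministic broadcast protocol with $O(\kappa n^2\log^2n)$ bits and $O(t)$ rounds.*

**Limitations.** Theorem 3 hard-wires a set system obtained by the probabilistic method. We leave open whether its factor $\log^2n$ can be removed when $n-t=o(n)$. Theorems 2 and 3 inherit the large constants of the AKS network. The protocol of Theorem 2 sends $O(n^2)$ signatures, but may use $O(n^2\log n)$ short unsigned messages, whose bits are included in the stated bound.

# Appendices

## A Mathematical Tools

We use three published results.

- **Expanders [Alo21].** For every even constant $d\ge4$ and all sufficiently large $n$, one can construct in polynomial time a $d$-regular graph on $n$ vertices with $\lambda\le2\sqrt{d-1}+1$. A large constant $d$ thus gives $\lambda\le\mu d/4$.
- **Mixing [AC88].** Let $e(A,B)$ count the adjacent ordered pairs in $A\times B$. Then $\bigl|e(A,B)-d|A||B|/n\bigr|\le\lambda\sqrt{|A||B|}$.
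- **Sorting networks [AKS83].** There are explicit comparator networks of depth $O(\log n)$ that sort $n$ inputs.

*Proof of Lemma 1.* Let $H$ be the set of honest parties. By mixing, $H$ induces a subgraph of average degree at least $\varepsilon d-\lambda\ge\varepsilon d/2$. Repeatedly deleting vertices of degree below $\varepsilon d/4$ therefore leaves a nonempty set $H'$ of minimum degree at least $\varepsilon d/4$.

Let $A\subseteq H'$ with $1\le|A|\le\mu n$, and let $B$ consist of $A$ and its neighbors in $H'$. If $|B|\le2|A|$, then
$$\frac{\varepsilon d}{4}|A|\le e(A,B)\le(2\mu d+\sqrt2\lambda)|A|<\frac{\varepsilon d}{4}|A|,$$
a contradiction. So balls in $H'$ more than double with each step until their size exceeds $\mu n$. Any ball of radius $\lceil\log n\rceil$ in $H'$ can serve as $G$.

Finally, $e(Z,H)=0$. Mixing gives $|Z|\le(\lambda n/d)^2/|H|\le\mu n/16$, and hence $|Z|\le\Delta$. ∎

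**Lemma 2 (Concentrators).** *For $1\le a\le n$, there is a family of at most $3a$ subsets of $[n]$, called blocks, each of size $O((n/a)\log n)$, with the following property. Any set of at most $a$ parties can be assigned to pairwise distinct blocks, each party to a block containing it.*

*Proof.* Let $D=2\lceil\log n\rceil+3$. Take $2a$ blocks, and let each party join $D$ of them, chosen uniformly and independently. If Hall's condition fails, then for some $s\le a$ there are $s$ parties whose choices all lie in a set of $s$ blocks. This has probability at most
$$\sum_{s=1}^a n^s(2a)^s\Bigl(\frac{s}{2a}\Bigr)^{Ds}\le\sum_{s\ge1}(2n^22^{-D})^s\le\frac13 .$$
Fix an outcome in which Hall's condition holds. Cut each block into as few pieces of size at most $\lceil nD/a\rceil$ as possible. The blocks have total size at most $nD$, so this adds at most $a$ blocks. Cutting preserves the assignment property. ∎

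## B Transferring Signatures Without Loss

### B.1 Routing Tokens

A *token* belongs to two parties: a *source* with a set $X\subseteq[n]$ and a *sink* with a set $Y\subseteq[n]$. These are their sets of matching positions, frozen for the duration of the procedure. The token searches for a position in $X\setminus Y$.

A *group* consists of $s\le T$ tokens that all have the same source or all have the same sink. This common party is the *coordinator*, and the other party of a token is its *partner*. A source is *eligible* if $|X|\ge T$. A sink is *eligible* if $|Y|\le T-s$.

**Procedure.** Each party locally evaluates a fixed descending sorting network of depth $O(\log n)$ on the indicator vector of its set. Output $r$ is then 1 exactly when the set has at least $r$ elements. The coordinator places the tokens on outputs $T,T-1,\dots,T-s+1$ and tells each partner where its token is.

Call a wire *good* for a token if the source has bit 1 and the sink has bit 0 on it. The coordinator judges this by its own true bit and the partner's claimed bit. Initially, each partner is taken to claim the bit required for goodness.

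The tokens move backwards, one layer at a time. For a token on an output of a comparator:

1. The partner reports its bits on the two inputs.
2. The coordinator discards the token if the report is missing or contradicts the partner's claimed output bit.
3. The coordinator moves the remaining tokens of this comparator to distinct good inputs, and informs the partners.

When a token reaches input $i$ of the network, the source sends its entries at position $i$ to the sink.

**Lemma 3 (Routing).** *The procedure takes $O(\log n)$ rounds and costs an honest participant $O(\kappa)$ bits per token. If the coordinator is honest and eligible, then:*

1. *The surviving tokens end at distinct positions. If the coordinator is the sink, these lie outside $Y$.*
2. *A token with an honest eligible partner survives and delivers the entries at a position in $X\setminus Y$.*

*Proof.* We show by induction that the surviving tokens occupy distinct good wires. This holds initially because the coordinator is eligible.

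The outputs of a comparator are the OR and the AND of its inputs. For a token on the OR output, the sink has 0 on both inputs and the source has 1 on at least one. For a token on the AND output, the source has 1 on both inputs and the sink has 0 on at least one. So each surviving token has a good input.

Suppose that both outputs carry surviving tokens. If they share the source, the AND token shows that this source has 1 on both inputs. Then both inputs are good for the OR token. If they share the sink, the OR token shows that this sink has 0 on both inputs. Then both inputs are good for the AND token. In either case, distinct good inputs exist. This proves item 1.

The initial claim and all reports of an honest eligible partner are true, which gives item 2.

Each token needs $O(\log n)$ bits for its starting wire, $O(1)$ bits per layer, and at most two entries. Messages for several tokens between the same parties are concatenated in a fixed order, so no token identifiers are needed. ∎

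### B.2 Proof of Proposition 1

Let $b=\lceil n/\log n\rceil$, and partition $[n]$ into $\lceil n/b\rceil$ *batches* of size at most $b$. A *pass* has one step for each batch. Both subprotocols make $P=\lceil30/\mu\rceil$ passes, after each caller has sent its query to everyone. Sets are frozen at the start of each step. The *deficit* of $q$ for a query $F$ is $T-|K_q(F)|$.

A party serves as a partner only in steps of its own batch, and for at most one token per coordinator in each such step.

**Store.** The step for batch $A$ is as follows.

1. Each $q\in A$ tells each caller its deficit for that caller's query.
2. Each caller creates a token, with itself as source, for each $q\in A$ that reported a deficit $m_q\in[T]$. It divides the tokens into classes by $e=\lfloor\log m_q\rfloor$. It splits class $e$ into at most $\lceil b/2^e\rceil$ groups of size at most $2^e$, and routes all groups in parallel.
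3. For $\Lambda$ rounds, each party sends its neighbors every entry that it keeps and has not yet sent them during this call.

After item 3, every position that matched $F$ at some member of $G$ before item 3 matches $F$ at all members of $G$.

**Get.** In the step for batch $A$, each caller with deficit $m\ge1$ creates a token, with itself as sink, for each party in $A$. It splits the tokens into at most $\lceil b/m\rceil$ groups of size at most $m$, and routes them in parallel.

**Each step makes progress.** Suppose that an honest party $p$ calls $\mathsf{Store}(F)$ with $|K_p(F)|\ge T$. Let $m$ and $m'$ be the values of
$$T-\Bigl|\bigcap_{q\in G}K_q(F)\Bigr|$$
before and after the step for batch $A$, and let $g=|A\cap G|$. We claim that if $m\ge1$, then
$$m-m'\ge\frac{g\min\{m,b\}}{10b}. \tag{2}$$

If some member of $G$ has deficit at most $m/2$, then item 3 gives $m'\le m/2$. This implies (2), because $g\le b$.

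Otherwise, all members of $G$ have deficits in $(m/2,m]$. The $g$ tokens from $p$ to $A\cap G$ then fall into at most two classes, each with $2^e>m/4$. They occupy at most $2\lceil4b/m\rceil\le10b/\min\{m,b\}$ groups. So one group contains at least $g\min\{m,b\}/(10b)$ of them.

Their sinks are eligible, since the size of a group is at most the deficit of each of its sinks. By Lemma 3, these tokens deliver distinct positions. Each was missing at its sink, and hence from the intersection. Item 3 adds them all to the intersection, which proves (2).

**A constant number of passes suffices.** For $1\le m\le n$, let $\varphi(m)=m+b\ln m$, so that $1\le\varphi(m)\le3n$. If $m'\ge1$, then (2) gives
$$\varphi(m)-\varphi(m')\ge(m-m')\Bigl(1+\frac bm\Bigr)\ge\frac g{10}.$$
The values of $g$ in one pass sum to $|G|\ge\mu n$. If $m$ stayed positive for all $P$ passes, $\varphi$ would drop by at least $3n$, which is impossible. Thus every $q\in G$ ends with $|K_q(F)|\ge T$. This is the first requirement of Definition 2.

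**Retrieval succeeds.** Now let an honest party call $\mathsf{Get}(F')$ with $F'\supseteq F$, and let $m$ denote its deficit. All members of $G$ are eligible sources. In each step with $m\ge1$, their $g$ tokens occupy at most $\lceil b/m\rceil\le2b/\min\{m,b\}$ groups. Lemma 3 again gives (2), and the same potential shows that the final deficit is at most 0.

**Cost.** There are $O(\log n)$ steps of $O(\log n)$ rounds each. Whatever the other parties do, an honest party takes part in at most $2Pn$ tokens and sends at most $Pn$ deficits and $n$ queries. It also forwards at most $2n$ entries to each of its $d$ neighbors. This totals $O(\kappa n)$ bits. ∎

### B.3 Proof of Proposition 2

A party that downloads from $a$ sources needs about $n/a$ entries from each. A malicious party could tell every source that it is the only one. We prevent this with signed tickets.

Let $N=2^{\lceil\log n\rceil}$ and $a_\ell=N/2^\ell$ for $0\le\ell\le\log N$. For each $\ell\ge1$, fix the blocks of Lemma 2 with $a=a_\ell$.

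**Protocol.** Offers are sent to everyone. The following then runs in parallel for every party $q$.

Party $q$ lets $S$ be the set of parties that offered to it in this instance and in no earlier one. Each offering party keeps a *level* for $q$, initially 0. Let $m=T-|K_q|$, and let $\gamma$ be the growth of $|K_q|$ since the instance began. Let $\ell(S)$ be the largest $\ell$ with $|S|\le a_\ell$.

There are $I=O(\log n)$ iterations of the following three steps. Party $q$ stops downloading once $m\le0$ or $S=\emptyset$.

1. *Admission.* For $\ell=1,\dots,\log N$ in turn, the parties spend two rounds as follows.
   - If $\ell\le\ell(S)$ and $q$ has not yet issued tickets of level $\ell$ in this instance, it assigns $S$ to distinct blocks of level $\ell$. It sends each $p\in S$ a *ticket*: its signature on the instance, the level, the block, and $p$.
   - Suppose that an offering party $p$ at level $\ell-1$ receives such a ticket, for a block containing $p$. It acts only on the first one, which it forwards to that block. It then moves to level $\ell$, unless it has by now received a ticket of $q$ for the same instance, level, and block that names another party.
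2. *Download.* Party $q$ creates $c=\max\{1,\lfloor\min\{m,\gamma\}/|S|\rfloor\}$ tokens for each source in $S$, with itself as sink. It routes them in $\lceil c|S|/m\rceil$ groups of size at most $m$. An offering party at level $\ell$ serves at most $2^{\ell+1}$ tokens of $q$ per iteration. Other parties serve none.
3. *Dismissal.* Party $q$ removes from $S$ every source with a token that was discarded or did not deliver a valid entry at its final position.

An iteration takes $O(\log n)$ rounds, so an instance takes $O(\log^2n)$.

**Honest sources are never dismissed.** Let $q$ and an offering party $p$ be honest. Party $q$ issues no conflicting tickets, so $p$ is at level $\ell(S)$ after each admission step in which $q$ is active. Since $|S|>a_{\ell(S)}/2$, we have $c\le n/|S|\le2^{\ell(S)+1}$. So $p$ serves all its tokens, and they succeed by Lemma 3.

**The download finishes.** Since $S$ stays nonempty, at most $\log n$ iterations dismiss more than half of $S$. In any other iteration, at least $c|S|/2$ tokens succeed. Some group then contains at least
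$$\frac{c|S|/2}{\lceil c|S|/m\rceil}\ge\frac{\min\{c|S|,m\}}4$$
successful tokens. Moreover, $c|S|\ge\min\{m,\gamma\}/2$. By Lemma 3, $|K_q|$ therefore grows by at least $\max\{1,\min\{m,\gamma\}/8\}$.

Hence $m$ falls to at most $7m/8$, or $\gamma+1$ grows by a factor of at least $17/16$. Both quantities are monotone and at most $n+1$. A suitable $I=O(\log n)$ thus ensures $m\le0$, which proves item 1.

**Cost of downloading.** Let $S_0$ be the initial value of $S$ in an instance, and let $\gamma^*$ be the final value of $\gamma$. An honest $q$ issues at most $|S_0|\log N$ tickets and creates at most $I(|S_0|+\gamma^*)$ tokens. Over all instances, the sizes $|S_0|$ sum to at most $n$, and so do the values $\gamma^*$. Offers and downloads therefore cost all honest parties together $O(\kappa n^2\log n)$ bits.

**Cost of serving.** Fix an instance and a possibly malicious party $q$. We claim that at most $3a_\ell$ honest parties ever reach level $\ell$ for $q$. For $\ell=0$, this holds because $n\le N$.

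For $\ell\ge1$, suppose that two honest parties reach level $\ell$ through the same block. Each forwarded its ticket to the other. The one that moved later, or either one in case of a tie, had then seen a conflicting ticket and would not have moved. So each of the at most $3a_\ell$ blocks admits at most one honest party.

Only parties at level $\ell-1$ forward tickets of level $\ell$. The number of forwarded tickets is thus at most
$$\sum_{\ell\ge1}3a_{\ell-1}\cdot O\Bigl(\frac n{a_\ell}\log n\Bigr)=O(n\log^2n).$$
The number of served tokens is at most $\sum_{\ell\ge0}3a_\ell\cdot I\cdot2^{\ell+1}=O(n\log^2n)$. Only offering parties incur these costs. Summing over all $q$ and the $z$ instances with honest offers proves item 2. ∎

## C Proofs of the Main Theorems

### C.1 From Alarms to Broadcast

**Lemma 4.** *With any alarm protocol, the broadcast protocol of Section 4.3 is correct. It costs two alarms and one further round with $O(\kappa n^2)$ bits.*

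*Proof.* If the sender is honest, the first alarm returns 1 by completeness. By soundness, every honest $p$ holds a signed value $v_p$, which must be the sender's input. No witness for the second alarm exists, so it returns 0. All honest parties output the sender's input.

For an arbitrary sender, the honest parties agree on the result of each alarm. They all output $\bot$ unless the first result is 1 and the second is 0. In that case, the values $v_p$ of honest parties are equal. Otherwise, step 2 would have given them a witness, and the second result would be 1. ∎

### C.2 Proof of Theorem 1

Consider the alarm of Section 4.3.

**Lemma 5 (Propagation).** *Suppose that an honest party $p$ holds position $i$ when it sends in round $\tau$. Then:*

1. *Its honest neighbors hold $i$ at the start of round $\tau+1$.*
2. *If $p$ is in the cell of $i$, for example if $p=i$, all honest parties hold $i$ at the start of round $\tau+1$.*
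3. *If $i\notin Z$, all honest parties hold $i$ at the start of round $\tau+2$.*

*Proof.* Party $p$ forwards the entry in round $\tau$ or earlier, which gives items 1 and 2. If $i\notin Z$, an honest member of the cell holds the entry in round $\tau+1$. Apply item 2 to this member. ∎

**Lemma 6 (Acceptance Causes Votes).** *If an honest party accepts, all honest parties vote.*

*Proof.* Let $p$ accept in round $\tau$. Then $\tau+\Delta+2\le|K_p|\le n$, so round $\tau+2$ takes place. By Lemmas 1 and 5, every honest party starts that round with at least $|K_p|-\Delta\ge\tau+2$ positions. It has also received a witness from $p$. So it votes, unless it has already done so. ∎

**Lemma 7 (A Core Vote Causes Acceptance).** *If a member of $G$ votes, all honest parties accept.*

*Proof.* Let $\tau_0$ be the first round in which a member of $G$ votes. Let $X$ be the set of positions that this member holds just before voting. Then $|X|\ge\tau_0$. Since no member of $G$ signed in an earlier round, $X\cap G=\emptyset$. Hence $\tau_0+|G|\le n$, and by (1) the round $\tau_1=\tau_0+\Lambda+1$ takes place.

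An honest party that votes in round $\tau$ has a witness and, counting its new signature, at least $\tau+1$ positions. By Lemma 5, its honest neighbors vote by round $\tau+1$. Since $G$ has diameter at most $\Lambda$, all its members vote by round $\tau_0+\Lambda$.

By Lemma 5, every honest party $q$ starts round $\tau_1$ holding $(X\setminus Z)\cup G$. It also holds a witness. Using (1),
$$|K_q|\ge\tau_0-\Delta+\mu n\ge\tau_0+\Lambda+\Delta+3=\tau_1+\Delta+2 .$$
So $q$ accepts. ∎

*Proof of Theorem 1.* Lemmas 6 and 7 give consistency of the alarm. Soundness holds because only parties with a witness accept. If an honest party starts with a witness, it votes in round 0 and sends both its signature and the witness to everyone. All members of $G$ then vote by round 1, and Lemma 7 gives completeness.

A party sends each of at most $n$ entries to at most $2d+1$ parties. In addition, it sends at most $d+1$ entries and one witness to everyone. By Lemma 4, we obtain broadcast with $O(n^2)$ messages, $O(\kappa n^2)$ bits, and $O(n)$ rounds. This proves the theorem if $n\le2t+1$.

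If $n>2t+1$, run the protocol with $\varepsilon=1/2$ on a fixed committee of $2t+1$ parties that includes the sender. The members send their outputs to everyone, and each party takes the majority. This costs $O(nt)$ messages, $O(\kappa nt)$ bits, and $O(t)$ rounds. ∎

### C.3 Proof of Theorem 2

**Lemma 8 (Graded Agreement).** *Assume that a strict majority of the participants is honest.*

1. *If all honest inputs equal $v$, all honest parties output $v$ with grade 1.*
2. *If an honest party outputs $v$ with grade 1, all honest parties output $v$.*

*Proof.* At least $T$ parties are honest and fewer than $T$ are malicious. So any $T$ positions include an honest one.

Suppose that honest supporters $p$ and $q$ have $v_p\ne v_q$. Then $\{v_q\}\subseteq\neg v_p$, and Proposition 1 gives $|K^{\mathtt{echo}}_p(\neg v_p)|\ge T$ after step 2. So $p$ does not sign under $\mathtt{vote}$. It follows that honest parties sign at most one value under $\mathtt{vote}$. Only that value can be certified at an honest party.

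For item 1, all honest parties are supporters, and no honest position matches $\neg v$. So they all sign $v$ under $\mathtt{vote}$, and $v$ is certified at each of them in step 4.

For item 2, the party with grade 1 has called $\mathsf{Store}(\{v\})$. By Proposition 1, at least $\mu n$ honest parties then announce $v$. Every honest party calls $\mathsf{Get}(\{v\})$, after which $v$ is certified at that party. ∎

*Proof of Theorem 2.* We show by induction that the recursion solves agreement on every set $Q$ with a strict honest majority. The case $|Q|=1$ is immediate. By item 1 of Lemma 8, an iteration preserves a value shared by all honest parties. This gives validity.

At least one half $Q_j$ has a strict honest majority. By induction, its honest members send the same value in iteration $j$. If no honest party has grade 1, all honest parties adopt this value.

Otherwise, item 2 of Lemma 8 shows that all honest parties hold the same value $v$ before the recursive call. That call then returns $v$. In both cases, the honest parties agree after iteration $j$, and they continue to agree afterwards.

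The cost bounds of Proposition 1 also hold in sets with a dishonest majority. The bit complexity $B$ and round complexity $L$ therefore satisfy
$$B(s)\le B(\lceil s/2\rceil)+B(\lfloor s/2\rfloor)+O(\kappa s^2),$$
$$L(s)\le L(\lceil s/2\rceil)+L(\lfloor s/2\rfloor)+O(\log^2s).$$
Hence $B(s)=O(\kappa s^2)$ and $L(s)=O(s)$.

Run the protocol on a fixed committee of $2t+1$ parties. Its members send their outputs to everyone, and each party takes the majority. The total is $O(\kappa nt)$ bits and $O(t)$ rounds. ∎

### C.4 Proof of Theorem 3

For $t\le n/2$, use Theorem 1. For $t>n/2$, it suffices by Lemma 4 to analyze the alarm of Section 5. This alarm takes $O(t+\log^2n)=O(t)$ rounds.

**Correctness.** Suppose that some honest party votes. Let $\tau_0$ be the first phase in which this happens, and let $p$ be such a voter. Before voting, $p$ holds only signatures of malicious parties, so $\tau_0\le t$. Everyone receives its witness.

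If $p$ sends directly, every honest party starts phase $\tau_0+1$ with at least $\tau_0+1$ positions, and so votes by that phase.

Otherwise, $p$ offers in the instance with $\tau_0<eR\le\tau_0+R$. This instance exists and $p$ may offer, because $(e+1)R\le\tau_0+2R\le|K_p|\le n$. By Proposition 2, every honest party starts phase $(e+1)R$ with at least $(e+1)R$ positions, and so votes by that phase.

In both cases, all honest parties vote by phase $\tau_0+2R\le t+2R$. This gives consistency. An honest party that starts with a witness votes in phase 0, which gives completeness. Soundness holds because voting requires a witness.

**Cost of transfers.** All honest votes occur in phases $\tau_0,\dots,\tau_0+2R$. Honest parties therefore offer in at most three instances, and in none if no honest party votes. By Proposition 2, all instances together cost $O(\kappa n^2\log^2n)$ bits.

**Cost of direct sending.** Suppose that $k$ honest parties vote in phase $\tau$. Their signatures did not exist at the start of the phase, so each of them holds at least $\tau+k$ positions in its second round. If $k\ge2R$, none of them sends directly. Each phase thus has fewer than $2R$ honest direct senders.

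Once an honest party sends directly in phase $\tau$, all honest parties vote by phase $\tau+1$. So honest direct senders occur in at most two phases, and there are fewer than $4R$ of them. Each sends $O(\kappa n^2)$ bits, for a total of $O(\kappa n^2\log^2n)$. Votes and witnesses add $O(\kappa n^2)$ bits. ∎
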